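# Covert Capacity of Multi-Antenna Links in Random Wireless Networks: A Spatial Square Root Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much information can a multi-antenna link hide in a Poisson field of interferers? This question is answered for a transmitter, a receiver, and a warden with $M$, $L$, and $N$ antennas, allowing every code and every detector. The covert outage capacity is determined up to a constant factor for all antenna numbers, distances, densities, and noise levels. Against a large warden array, it is determined to first order. In an interference-limited network with $M=L=N$, it equals $(c+o(1))\sqrt L$ nats per channel use for an explicit $c$, and further warden antennas do not lower $c$. Thus the square root law, which interference removes from the time domain, reappears in space. For $M=L$ and path-loss exponent $\alpha$, a rate of order $L$ is achievable if and only if $N(\ln N)^{4/\alpha}=O(L^{(\alpha-2)/(\alpha-1)})$.

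## I. Introduction

A covert link must conceal the fact that it is transmitting. Over a Gaussian channel with known noise, this limits it to $O(\sqrt n)$ bits in $n$ channel uses [1]. A positive rate becomes possible when the warden is uncertain about the interference [2], and a wireless network supplies such uncertainty at no cost. The question is then how large the rate can be, and how far antenna arrays can raise it.

### A. Previous Works and Motivations

He, Yan, Zhou, and Jafarkhani [3] studied a single-antenna covert link in a Poisson field of interferers. Zheng, Wang, Ng, and Yuan [4], whose paper is the starting point here, asked how multiple antennas benefit such a link and whether they should be centralized or distributed. They optimized one beamformed stream of fixed power, sent to a single-antenna receiver and monitored by single-antenna radiometers. Their analysis gives the throughput of particular schemes, but no upper bound on other schemes.

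Capacity results for covert multi-antenna channels [5]–[8] concern known noise, where the square root law in the blocklength holds unless the transmitter can steer away from the warden. In known noise, a modest warden array already reduces the throughput sharply [9]. Recent work on interference from many users, such as [10], retains single-antenna terminals.

Arrays change the network problem on both sides. The receiver can suppress interferers and separate many streams. The warden can estimate a whole covariance matrix and resolve the interferers that provide the cover. The works above do not determine the outcome of this competition.

### B. Contributions

- **Capacity for all antenna numbers.** Theorem 1 gives one formula for the covert capacity, up to factors that depend only on the path-loss exponent and the two error tolerances.
- **A spatial square root law.** Theorem 2 gives the exact first-order capacity against a large array. An asymptotically optimal transmitter sends a Poisson number of streams with random powers, each resembling an interferer.
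- **The strength of a warden array.** In effect, $N$ antennas resolve $N(\ln N)^{4/\alpha}$ interferers. A detector and a matching impossibility bound show that the power of the logarithm is sharp.

Several ideas have earlier sources. Hiding one Poisson process in another appears in covert packet insertion [11]. The midpoint threshold in the converse follows the treatment of total variation in [12]. Polynomial approximation is a standard method for estimating unseen mass and spectra [13], [14], and Appendix A adapts the second-moment calculation for spiked Wishart models [15]. The receiver analysis uses the optimum-combining formula of [16].

### C. Organization and Notations

Section II defines the problem. Sections III and IV treat covertness and reliability, Section V derives the capacity, and Section VI concludes. Longer proofs are in the Appendix.

*Notations:* $\mathbb V(\cdot,\cdot)$ is the total variation distance between the laws of two random objects. $\Phi$ is the standard normal distribution function and $\psi$ is the digamma function. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\alpha,\epsilon,\eta$ and may change between lines. The relations $\lesssim$, $\gtrsim$, and $\asymp$ hold up to such constants.

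## II. System Model

Alice has $M$ antennas. She is at distance $r_b$ from Bob, who has $L$ antennas, and at distance $r_w$ from the warden Willie, who has $N$ antennas. Single-antenna interferers of power $P_J$ form a homogeneous Poisson point process (PPP) of density $\lambda_J$ in the plane.

### A. Channel Model

The path-loss exponent is $\alpha>2$, and $\delta=2/\alpha$. Positions and Rayleigh fading coefficients are constant over a slot of $n$ channel uses. Measure received powers in units of $P_J(\pi\lambda_J)^{\alpha/2}$, and scale Alice's signal so that her path gain to Willie is one. In each channel use, Bob and Willie receive

$$
y_b=\sqrt\rho\,Hx+\sum_j\sqrt{p_j'}\,h_j'v_j+z_b,\qquad
y_w=Gx+\sum_j\sqrt{p_j}\,h_jv_j+z_w,
$$

where $\rho=(r_w/r_b)^\alpha$. The entries of $H,G,h_j,h_j'$ and the symbols $v_j$ are independent $\mathcal{CN}(0,1)$ variables. The white Gaussian noises have variances $\sigma_b^2,\sigma_w^2\ge0$. Interfering symbols and noises are independent across time.

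An interferer at distance $r$ has power $(\pi\lambda_Jr^2)^{-1/\delta}$. Hence each of $\{p_j\}$ and $\{p_j'\}$ is a PPP on $(0,\infty)$ with intensity
$$\mu(dp)=\delta p^{-\delta-1}dp.$$
The two processes are dependent, but only their marginal laws will matter. Define the covariance matrices
$$W=\sum_jp_jh_jh_j^{\rm H},\qquad \Sigma=\sum_jp_j'h_j'h_j'^{\rm H}+\sigma_b^2I.$$
Both are almost surely finite and positive definite, and their laws are unitarily invariant.

For a nonnegative sequence $x$, write $\Lambda_x(s)=\sum_j\ln(1+sx_j)$. For $k\ge1$, scaling gives
$$\int\ln^k(1+sp)\,\mu(dp)=J_ks^\delta,\qquad J_k<\infty.\tag{1}$$
Integrating by parts and differentiating the beta integral gives
$$J_2=\alpha\kappa\,[\psi(1)-\psi(\delta)],\qquad \kappa=\Gamma(1+\delta)\Gamma(1-\delta).$$

### B. Detection of Covert Communications

Alice knows $H$, and Bob knows $H$ and $\Sigma$. They share an unlimited secret key, independent of the channels, which also supplies any encoder randomness. Willie knows the system parameters and the code. He does not know the key and, as in [4], he does not know the fading realizations or the interferer positions. He may apply any test to decide whether $x\equiv0$.

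If $X\in\mathbb C^{M\times n}$ is the transmitted codeword, its covariance is $Q=XX^{\rm H}/n$. The eigenvalues $q_1\ge q_2\ge\cdots$ of $Q$ are called the *stream powers*. Given $Q$, the matrix $W+GQG^{\rm H}$ is distributed as
$$W(q)=W+\sum_iq_ig_ig_i^{\rm H},$$
where the $g_i\sim\mathcal{CN}(0,I_N)$ are independent of each other and of $W$.

### C. Performance Metrics

Fix $\epsilon,\eta>0$ with $\epsilon+\eta<1$. A sequence of codes is *covert* if the total variation distance between Willie's observations under the two hypotheses has limit superior at most $\epsilon$ as $n\to\infty$. Equivalently, the false-alarm and missed-detection probabilities of any detector asymptotically sum to at least $1-\epsilon$.

A rate $R$ is *achievable* if some covert sequence of codes with $\lceil e^{nR}\rceil$ equiprobable messages has average error probability with limit superior at most $\eta$. The *covert capacity* $\mathcal C$ is the supremum of the achievable rates. There is no separate power constraint.

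The results use the following quantities. Let $\beta_L$ be the positive root of $\kappa\beta^\delta+\sigma_b^2\beta=L$, and set
$$
\gamma=\rho\beta_L\Big(1+\sqrt{M/L}\Big)^2,\quad K=\gamma^\delta,\quad m=\min\{M,L\},\quad N_e=N(1+\ln N)^{4/\alpha}.
$$
Here $\gamma$ represents the gain of Alice's best spatial modes. $K$ is the mean number of interferers that Willie receives more strongly than a stream of power $1/\gamma$.

## III. Covertness Analysis

### A. Undetectable Transmissions

For a test $\chi$, that is, a $[0,1]$-valued function of a Hermitian matrix, put
$$\Delta(p)=\mathbb E\chi(W+pg_1g_1^{\rm H})-\mathbb E\chi(W).$$
Adding an independent matrix cannot increase total variation. Hence, for independent powers $q_i$,
$$\mathbb V(W,W(q))\le\sum_i\mathbb V(W,W+q_ig_ig_i^{\rm H}).\tag{2}$$

The first way to hide is to imitate interferers. It works for every $N$.

**Lemma 1.** *Every test satisfies $\int\Delta^2d\mu\le1/4$. If $k$ powers are drawn independently with $\mathbb P\{q_i>x\}=(a/x)^\delta$ for $x\ge a$, then*
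$$\mathbb V(W,W(q))\le ka^{\delta/2}/2.$$

*Proof.* Let $\varphi$ be bounded and supported in $[a,\infty)$, with $a>0$. The Mecke equation [17, Theorem 4.1] and the Cauchy–Schwarz inequality give
$$\int\varphi\Delta\,d\mu={\rm Cov}\Big(\chi(W),\sum_j\varphi(p_j)\Big)\le\frac12\Big(\int\varphi^2d\mu\Big)^{1/2}.$$
For the first claim, take $\varphi=\Delta1_{[a,\infty)}$ and let $a\downarrow0$. For the second, take $\varphi=a^\delta1_{[a,\infty)}$ and use (2). ∎

The second way is to send streams too weak for the array to resolve.

**Lemma 2.** *If deterministic powers satisfy $q_i\le p_*:=(16N)^{-1/\delta}$, then*
$$\mathbb V(W,W(q))\le CN_e^{(\alpha-1)/2}\sum_iq_i.$$

*Proof.* See Appendix A. ∎

### B. Detector Design from Willie's Viewpoint

Willie first forms $\widehat A=Y_wY_w^{\rm H}/n-\sigma_w^2I$ from his $N\times n$ observation $Y_w$.

**Lemma 3.** *With $A=W+GQG^{\rm H}$, one has $A^{-1/2}\widehat AA^{-1/2}\to I$ in probability as $n\to\infty$, uniformly over codewords.*

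*Proof.* Write $Y_w=GX+B^{1/2}Z$, where $B=W+\sigma_w^2I$ and $Z$ is standard Gaussian. Then
$$\widehat A-A=B^{1/2}(ZZ^{\rm H}/n-I)B^{1/2}+E+E^{\rm H},\qquad E=GXZ^{\rm H}B^{1/2}/n.$$
Moreover, $\|A^{-1/2}GX\|\le\sqrt n$ and $\|A^{-1/2}B^{1/2}\|^2\le1+\sigma_w^2\|W^{-1}\|$. Each normalized term is therefore $O(n^{-1/2})$ in probability, uniformly in $X$. ∎

Let $D_k(A)$ be the leading $k\times k$ minor of $A$, with $D_0=1$, and define
$$\widehat\Lambda_A(s)=\ln\sum_{k=0}^N\frac{s^kD_k(A)}{k!}.$$
This statistic removes almost all the randomness of the fading.

**Lemma 4.** *Let $x$ be a fixed summable nonnegative sequence and $A=\sum_jx_jh_jh_j^{\rm H}$. For each $s>0$ there is a random variable $\mathcal E\ge0$ with $\mathbb E\mathcal E\le4+\ln N$ such that*
$$\min\{\Lambda_x(s),N/2\}-\mathcal E\le\widehat\Lambda_A(s)\le\Lambda_x(s)+\mathcal E.$$

*Proof.* Put $\Pi(s)=\sum_{|S|\le N}\prod_{j\in S}sx_j$. By the Cauchy–Binet formula, $e^{\widehat\Lambda_A(s)}/\Pi(s)$ is a convex combination of variables $|\det Z_k|^2/k!$, where $Z_k$ is a standard Gaussian $k\times k$ matrix and $k\le N$.

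The variable $|\det Z_k|^2$ is a product of independent gamma variables of shapes $1,\dots,k$. Each term of the combination therefore has mean one and expected logarithm
$$\sum_{i\le k}(\psi(i)-\ln i)\ge-\sum_{i\le k}\frac1i\ge-1-\ln N.$$
Thus $U=\widehat\Lambda_A(s)-\ln\Pi(s)$ satisfies $\mathbb Ee^U=1$ and, by Jensen's inequality, $\mathbb EU\ge-1-\ln N$. It follows that $\mathbb E|U|\le2\mathbb Ee^U-\mathbb EU\le3+\ln N$.

Next, $\Pi(s)e^{-\Lambda_x(s)}$ is the probability that independent Bernoulli variables with means $sx_j/(1+sx_j)$ sum to at most $N$. If $\Lambda_x(s)\le N/2$, Markov's inequality makes this probability at least $1/2$. Since $\Pi$ and $\Lambda_x$ are continuous and nondecreasing,
$$\min\{\Lambda_x(s),N/2\}-\ln2\le\ln\Pi(s)\le\Lambda_x(s)$$
for all $s$. Take $\mathcal E=|U|+\ln2$. ∎

By (1), this estimator saturates when $s^\delta$ is of order $N$. Its error is far smaller than the Poisson fluctuations, however, which leaves room to extrapolate in $s$.

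**Lemma 5.** *For each $\zeta\in(0,1)$ there is $C_\zeta$ with the following property. For every $b>0$ there are finitely many $\theta_i\in(0,9]$ and real weights $w_i$ such that $\sum_i|w_i|\le e^{C_\zeta\sqrt b}$ and*
$$\Big|\sum_iw_i\ln(1+\theta_ix)-\ln(1+bx)\Big|\le\zeta\ln(1+bx)\qquad\text{for all }x\ge0.$$

*Proof.* See Appendix B. ∎

The resulting detectors constrain every code.

**Proposition 1.** *Every covert sequence of codes has the following properties.*

*(a) For each $\zeta>0$ there is $P=P(\alpha,\zeta)$ such that $\limsup_n\mathbb P\{\sum_iq_i\ge P\}\le\epsilon+\zeta$.*

*(b) For all $t,\zeta>0$ there are $c_1\in(0,1]$ and $\bar s$, depending only on $\alpha,t,\zeta$, such that if $s\ge\bar s$ and $s^\delta\le c_1N_e$, then*
$$\big(2\Phi(t/2)-1\big)\limsup_n\mathbb P\Big\{\Lambda_q(s)\ge t\sqrt{J_2s^\delta}\Big\}\le\epsilon+\zeta.$$

*Proof.* See Appendix C. ∎

## IV. Reliability Analysis

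Define $\mathcal I(Q)=\ln\det(I+\rho\Sigma^{-1}HQH^{\rm H})$. The next lemma reduces coding to the choice of a random covariance.

**Lemma 6.** *(a) Let $Q$ be a covariance matrix chosen as a function of $H$ and the key, with eigenvalues $q$. If $\mathbb V(W,W(q))\le\epsilon$ and $\mathbb P\{\mathcal I(Q)\le R\}\le\eta$, then $R$ is achievable.*

*(b) If a sequence of codes achieves $R$, its codeword covariances satisfy $\liminf_n\mathbb P\{\mathcal I(Q)>R'\}\ge1-\eta$ for every $R'<R$.*

*Proof.* See Appendix D. ∎

The mutual information is governed by $S(q)=\sum_{i\le m}\ln(1+\gamma q_i)$, which has the same form as the quantity Willie estimates.

**Lemma 7.** *(a) There is a function $\Xi\ge1$ of $(H,\Sigma)$ such that, whenever $(H,Q)$ is independent of $\Sigma$ and $x>0$,*
$$\mathbb P\{\mathcal I(Q)>x\,\Xi S(q)\}\le1/x,\qquad \mathbb P\{\mathcal I(Q)>\Xi S(q)+x\}\le e^{-x}.$$
*The variable $\Xi$ is bounded in probability uniformly in $M,L,\rho,\sigma_b$. It tends to one in probability as $m\to\infty$.*

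*(b) Suppose Alice assigns powers $q_1,\dots,q_k$ to the top $k\le\lceil m/2\rceil$ right singular vectors of $H$. Then*
$$\mathcal I(Q)\ge\sum_{i\le k}\xi_i\ln(1+\gamma q_i),$$
*where the $\xi_i\in(0,1]$ are identically distributed functions of $(H,\Sigma)$. The variables $1/\xi_i$ are uniformly bounded in probability. If $m\to\infty$ and $k=o(m)$, then $\xi_i\to1$ in probability.*

*Proof.* See Appendix E. ∎

## V. Covert Capacity

### A. Arbitrary Antenna Numbers

**Theorem 1.** *Let $K_*=\min\{1+K,\,N_e,\,m^2\}$. For all $M,L,N\ge1$, all distances, all interferer densities and powers, and all noise variances,*
$$\boxed{\ \mathcal C\asymp m\ln\left(1+\frac{\gamma}{m\,K_*^{(\alpha-1)/2}}\right).\ }\tag{3}$$
*The implied constants depend only on $\alpha,\epsilon,\eta$.*

*Proof.* Put $s=K_*^{1/\delta}$ and $b=\gamma/s$. The right side of (3) is then $\mathcal R=m\ln(1+b\sqrt{K_*}/m)$.

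*1) Achievability.* In Lemma 7(b), choose $c$ with $\mathbb P\{\xi_i<c\}\le\eta/2$. By Markov's inequality, at least half of the $\xi_i$ are at least $c$ with probability at least $1-\eta$. By Lemma 6(a), any choice of $k\le\lceil m/2\rceil$ powers that are all at least $a$ and satisfy $\mathbb V(W,W(q))\le\epsilon$ gives
$$\mathcal C\gtrsim k\ln(1+\gamma a).\tag{4}$$

Apply Lemma 1 with $k=\lceil\sqrt{K_*}/2\rceil$ and $a=(2\epsilon/k)^\alpha$. Then (4) gives $\mathcal C\gtrsim\sqrt{K_*}\ln(1+b)$. If $K_*=m^2$, this expression equals $\mathcal R$. If $K_*=1+K$, then $b\le1$, so it is at least $(\ln2)\,b\sqrt{K_*}\ge(\ln2)\mathcal R$.

In the remaining case, $K_*=N_e\le m^2$. Send $k=\lceil m/2\rceil$ streams of equal power $a=cN_e^{-(\alpha-1)/2}/k$. Since $k\ge\sqrt{N_e}/2$, one has $a\le2cN_e^{-1/\delta}$. For small $c$, Lemma 2 applies and ensures covertness, and (4) gives $\mathcal C\gtrsim\mathcal R$.

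*2) Converse.* Choose $t,\zeta,\eta_1>0$, depending only on $\epsilon,\eta$, with
$$\frac{\epsilon+\zeta}{2\Phi(t/2)-1}\le1-\eta-\eta_1.$$
The main step is to show that every covert sequence satisfies
$$\limsup_n\mathbb P\{S(q)>C\mathcal R\}\le1-\eta-\eta_1.\tag{5}$$

If $K<1$, then $\mathcal R\asymp\gamma$ and $S(q)\le\gamma\sum_iq_i$, so Proposition 1(a) proves (5).

Let $K\ge1$, so that $b\ge2^{-1/\delta}$. The event $\Lambda_q(s)>C\sqrt{K_*}$ has probability with limit superior at most $1-\eta-\eta_1$. When $c_1^{1/\delta}s\ge\bar s$, this follows from Proposition 1(b) and the concavity bound $\Lambda_q(s)\le c_1^{-1/\delta}\Lambda_q(c_1^{1/\delta}s)$. Otherwise $s$ is bounded, and it follows from Proposition 1(a).

Outside this event, use the inequality
$$\ln(1+bu)\le\ln(1+u)+\ln\big(1+b\ln(1+u)\big),$$
which follows from $u/(1+u)\le\ln(1+u)$. Sum it over $u=sq_i$, $i\le m$, and apply Jensen's inequality to get
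$$S(q)\le my+m\ln(1+by),\qquad y=C\sqrt{K_*}/m.$$
Since $y\le C$ and $b\ge2^{-1/\delta}$, both terms are $\lesssim\mathcal R$. This proves (5).

By Lemma 7(a), $\mathbb P\{\mathcal I(Q)>C'S(q)\}\le\eta_1/2$ for a large constant $C'$. Hence $\limsup_n\mathbb P\{\mathcal I(Q)>CC'\mathcal R\}<1-\eta$, and Lemma 6(b) gives $\mathcal C\le CC'\mathcal R$. ∎

### B. The Spatial Square Root Law

**Theorem 2.** *Fix $\alpha,\epsilon,\eta$. Along any sequence of systems with $K\to\infty$, $K=o(m^2)$, and $K=o(N_e)$,*
$$\boxed{\ \mathcal C=(1+o(1))\,t_*\sqrt{J_2K},\qquad t_*=2\Phi^{-1}\Big(\frac12+\frac{\epsilon}{2(1-\eta)}\Big).\ }$$

*Proof.* Put $v=\sqrt{J_2K}$.

*1) Achievability.* Fix $0<t<t_*$ and choose $\eta'\in(0,\eta)$ with $(1-\eta')(2\Phi(t/2)-1)<\epsilon$. Alice stays silent with probability $\eta'$. Otherwise she uses the key to draw her stream powers from a PPP of intensity $\varphi\,d\mu$, where
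$$\varphi(p)=\frac tv\ln(1+\gamma p).$$
By (1),
$$\int\varphi\,d\mu=O(\sqrt K),\qquad\int\varphi^2d\mu=t^2,\qquad\int\varphi^3d\mu=O(K^{-1/2}).$$
Let $k=\lceil(m\sqrt K)^{1/2}\rceil$, so that $\sqrt K=o(k)$ and $k=o(m)$. More than $k$ points are drawn with probability $o(1)$. Alice stays silent in that case too, which changes all probabilities below by $o(1)$.

When she is active, her powers and those of the interferers together form a PPP of intensity $(1+\varphi)d\mu$. Its log-likelihood ratio against the PPP of intensity $\mu$ is
$$Z=\sum_j\ln(1+\varphi(p_j))-\int\varphi\,d\mu.$$
Under the null hypothesis, the moment estimates and the Poisson characteristic functional give $Z\Rightarrow\mathcal N(-t^2/2,t^2)$. The total variation distance between the two processes is therefore $\mathbb E(1-e^Z)_+\to2\Phi(t/2)-1$. By data processing, and accounting for the silent slots, $\mathbb V(W,W(q))<\epsilon$ eventually, for every $N$.

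In active slots, $\Lambda_q(\gamma)$ has mean $tv$ and variance $O(\sqrt K)=o(v^2)$. Apply Lemma 7(b), padding the powers with zeros. The $\xi_i$ are independent of $q$, so the loss $\sum_i(1-\xi_i)\ln(1+\gamma q_i)$ has mean $o(v)$. For any $t'<t$, it follows that $\mathbb P\{\mathcal I(Q)\le t'v\}\le\eta'+o(1)$. By Lemma 6(a), the rate $t'v$ is eventually achievable.

*2) Converse.* Suppose that $\mathcal C>t'v$ along a subsequence, where $t'>t>t_*$. Lemma 6(b) and the second bound of Lemma 7(a), with $x=\sqrt v$, yield covert codes with
$$\liminf_n\mathbb P\{\Lambda_q(\gamma)\ge tv\}\ge1-\eta-o(1).$$
For each fixed $\zeta$, Proposition 1(b) eventually applies with $s=\gamma$. Hence $(1-\eta)(2\Phi(t/2)-1)\le\epsilon+\zeta$. Letting $\zeta\downarrow0$ contradicts $t>t_*$. ∎

### C. Benefits of Multiple Antennas

**Corollary 1.** *Let $\sigma_b=0$, fix the distances, and let $M=L\to\infty$. With constants that may also depend on $\rho$,*
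$$
\mathcal C\asymp
\begin{cases}
L\ln\big(1+L^{\alpha/2-1}N_e^{-(\alpha-1)/2}\big),&N_e\le L^{(\alpha-2)/(\alpha-1)},\\
L^{\alpha/2}N_e^{-(\alpha-1)/2},&L^{(\alpha-2)/(\alpha-1)}\le N_e\le L,\\
\sqrt L,&N_e\ge L.
\end{cases}
$$
*If $N(\ln L)^{4/\alpha}/L\to\infty$, then*
$$\mathcal C\sim2^{2/\alpha}\,t_*\frac{r_w}{r_b}\sqrt{\alpha\,[\psi(1)-\psi(2/\alpha)]\,L}.$$
*For $\alpha=4$, this is $4t_*(r_w/r_b)\sqrt{L\ln2}$.*

*Proof.* Substitute $\gamma=4\rho(L/\kappa)^{\alpha/2}$ in Theorems 1 and 2. ∎

A warden with a vanishing fraction of Bob's antennas can therefore be as harmful, to first order, as one with arbitrarily many. The formulas contain neither $\lambda_J$ nor $P_J$, in agreement with the invariance found for particular schemes in [3], [4].

**Remark 1.** For the single-antenna receiver of [4], Theorem 1 gives $\mathcal C\asymp\ln(1+\rho\beta_1M)$ for every $N$. Transmit antennas alone give logarithmic growth, and a warden array costs only a constant factor.

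**Remark 2.** Fixed thermal noise eventually dominates at a very large receiver. For fixed $\rho$ and $\sigma_b>0$, and $M=L=N\to\infty$, Theorem 2 gives $\mathcal C\sim t_*\sqrt{J_2}\,(4\rho L/\sigma_b^2)^{1/\alpha}$.

**Remark 3.** Suppose Alice's antennas are distributed, with path-gain ratios $\rho_i=(r_{i,w}/r_{i,b})^\alpha$. Then $\sqrt\rho H$ is replaced by $H\,{\rm diag}(\sqrt{\rho_i})$, whose singular values lie between those obtained with $\min_i\rho_i$ and $\max_i\rho_i$. Lemma 7 uses the channel only through these values and its independence from $\Sigma$. The lower bound in (3) thus holds with $\min_i\rho_i$ and the upper bound with $\max_i\rho_i$. When the ratios are comparable, centralized and distributed systems have capacities of the same order.

The assumption that Willie does not know $G$ is essential.

**Proposition 2.** *In the setting of Corollary 1, if $N\ge2L$ and Willie is given $G$, then the covert capacity is $O(\ln L)$.*

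*Proof.* Let $A'$ be the compression of $W+GQG^{\rm H}$ to an $L$-dimensional subspace orthogonal to the range of $G$, and let $A''$ be its leading $L\times L$ block. Lemma 4, in dimension $L$, applies to $A'$ with the powers $p$ and to $A''$ with the powers $(p,q)$.

Choose $s$ with $J_1s^\delta=L/8$. Then $s$ has the order of $\gamma$, and $\Lambda_p(s)\le L/4$ with probability tending to one. The difference $\widehat\Lambda_{A''}(s)-\widehat\Lambda_{A'}(s)$ is $O(\ln L)$ in probability when Alice is silent. When she transmits, it is at least $\min\{\Lambda_q(s),L/4\}$ minus an error of that order.

By Lemma 3, Willie can estimate this difference and compare it with a large multiple of $\ln L$. For any $\zeta>0$, this forces $\limsup_n\mathbb P\{\Lambda_q(s)>C\ln L\}\le\epsilon+\zeta$ for large $C$ and $L$. Taking $\zeta<1-\epsilon-\eta$, Lemmas 6(b) and 7(a) finish the proof as in Theorem 1. ∎

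## VI. Conclusions

The covert capacity of a multi-antenna link in Poisson interference has been determined up to constants for all system sizes, and to first order against large warden arrays. In the latter regime, the rate Bob can decode and the shift in Willie's best statistic are asymptotically the same function of the stream powers. The capacity is therefore a multiple of the Poisson fluctuation of that function. The exact constant outside the regime of Theorem 2, and the effects of a limited key or correlated fading, are not determined here.

## Appendix

### A. Proof of Lemma 2

By (2), it suffices to prove $|\Delta(p)|\le CpN_e^{(\alpha-1)/2}$ for every test and every $p\le p_*$. The plan is to show that $\Delta(p)/p$ is close to a polynomial of degree about $\ln N$, and then to convert the $L^2$ bound of Lemma 1 into a uniform bound. Put $\ell=8N$, and let $(a)_j$ denote the rising factorial.

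*Step 1: a Wishart expansion.* Let $V$ be an $N\times N$ complex Wishart matrix with $\ell$ degrees of freedom and identity scale. Let $g\sim\mathcal{CN}(0,B)$ be independent of $V$, with $0\prec B\preceq I$. For any test $\chi$, define $F(u)=\mathbb E\chi(V+ugg^{\rm H})$.

The claim is that for each $0\le d\le N$ there is a polynomial $P$ of degree less than $d$, equal to zero if $d=0$, such that
$$\sup_{0<u\le1}\Big|\frac{F(u)-F(0)}u-P(u)\Big|\le Ce^{-d/2}.\tag{6}$$

Work in an eigenbasis of $B$, and put $b_i(u)=1-uB_{ii}$. For a multi-index $\nu$, let $\mathcal L_\nu(z)=\prod_i{\rm L}_{\nu_i}(|z_i|^2)$, where ${\rm L}_j$ is the Laguerre polynomial. By the Laguerre generating function, the density of $\mathcal{CN}(0,uB)$ relative to $\mathcal{CN}(0,I)$ has the $L^2$ expansion $\sum_\nu b(u)^\nu\mathcal L_\nu$.

Let $Y$ be a standard Gaussian $N\times(\ell+1)$ matrix and $v$ an independent uniform unit vector in $\mathbb C^{\ell+1}$. Weighting the law of $Y$ by this density, evaluated at $Yv$, gives $YY^{\rm H}$ the law of $V+ugg^{\rm H}$. Hence
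$$F(u)=\sum_\nu c_\nu b(u)^\nu,\qquad c_\nu=\mathbb E[\chi(YY^{\rm H})e_\nu(Y)],\qquad e_\nu(Y)=\mathbb E_v\mathcal L_\nu(Yv).\tag{7}$$

For standard complex Gaussians $z,z'$ with correlation $r$, the generating function also gives
$$\mathbb E\,{\rm L}_j(|z|^2){\rm L}_{j'}(|z'|^2)=1_{j=j'}|r|^{2j}.$$
For independent $v,v'$, the variable $|v^{\rm H}v'|^2$ has the ${\rm Beta}(1,\ell)$ law. The $e_\nu$ are therefore orthogonal, with squared norms $w_{|\nu|}$, where $w_j=j!/(\ell+1)_j$. Bessel's inequality gives $\sum_\nu c_\nu^2/w_{|\nu|}\le1$.

There are $(N)_j/j!$ multi-indices of degree $j$, so
$$a_j:=\sum_{|\nu|=j}w_j=\prod_{i=0}^{j-1}\frac{N+i}{8N+1+i}.$$
Every factor is at most $(1+i)/(8+i)$, and those with $i<N$ are at most $1/4$. Thus $a_j\le4^{-d}(d+7)^7j^{-7}$ for $j>d$, and
$$\sum_{j>d}j^2a_j\le Ce^{-d}.$$

In particular, the series in (7) converges uniformly on $[0,1]$. Since $V$ has a density, $F$ is continuous at zero, so (7) also holds there. Finally, $|b(u)^\nu-1|\le|\nu|u$. Truncating $(F(u)-F(0))/u$ at $|\nu|\le d$ and applying Cauchy–Schwarz to the remainder proves (6).

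*Step 2: extracting a Wishart matrix.* Order the interferers so that $p_1>p_2>\cdots$, and condition on their powers. Write $[h_1,\dots,h_\ell]=V^{1/2}U$, where $V$ is as above and $U$ is an independent Haar matrix with orthonormal rows. Then
$$\sum_{j\le\ell}p_jh_jh_j^{\rm H}=V^{1/2}TV^{1/2},\qquad T=U\,{\rm diag}(p_1,\dots,p_\ell)\,U^{\rm H}\succeq p_\ell I.$$
The matrices $V^{1/2}TV^{1/2}$ and $T^{1/2}VT^{1/2}$ have the same eigenvalues, and both have unitarily invariant laws. They therefore have the same law. Consequently, $W$ is distributed as $T^{1/2}VT^{1/2}+W'$, where $W'$ is the contribution of the other interferers and $V$ is independent of $(p_\ell,T,W')$.

Condition on this triple. If $p_\ell\ge p_*$, apply (6) with $B=p_*T^{-1}$ and the test $V\mapsto\chi(T^{1/2}VT^{1/2}+W')$.

If $p_\ell<p_*$, the conditional value of $\Delta(p)$ has magnitude at most $Cp/p_\ell$. For $p\le p_\ell$ this is (6) with $d=0$ and $B=p_\ell T^{-1}$, and for $p>p_\ell$ it is trivial. The variable $p_\ell^{-\delta}$ is gamma with shape $8N$, so $\mathbb P\{p_\ell<p_*\}\le e^{-2N}$. Cauchy–Schwarz then gives $\mathbb E[(p_*/p_\ell)1_{p_\ell<p_*}]\le Ce^{-N}$.

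Now average over the conditioning, with $d=\lfloor1+\ln N\rfloor\le N$. This produces a polynomial $P$ of degree less than $d$ with
$$\sup_{0<u\le1}|\Delta(p_*u)/u-P(u)|\le CN^{-1/2}.\tag{8}$$

*Step 3: the uniform bound.* Lemma 1 gives
$$16N\delta\int_0^1\big(\Delta(p_*u)/u\big)^2u^{1-\delta}du\le\frac14.$$
By (8), $\int_0^1P(u)^2u^{1-\delta}du\le C/N$. The orthonormal Jacobi polynomial of degree $j$ for this weight has supremum at most $C(j+1)^{3/2-\delta}$ on $[0,1]$ [18, Theorem 7.32.1 and (4.3.3)]. Expanding $P$ in this basis gives $\sup|P|\le Cd^{2-\delta}N^{-1/2}$. Using (8) again,
$$|\Delta(p)|\le C\,\frac p{p_*}\,d^{2-\delta}N^{-1/2}\le CpN_e^{(\alpha-1)/2}.\qquad∎$$

### B. Proof of Lemma 5

For $b\le9$, the single node $\theta=b$ suffices. Let $b>9$, put $\theta(z)=(1+z)^2/(1-z)^2$, and write $x=\tan^2(\phi/2)$. The identity
$$1+\theta(z)x=\frac{(1+x)(1-2z\cos\phi+z^2)}{(1-z)^2}$$
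gives $\ln(1+\theta(z)x)=\sum_{k\ge0}a_kz^k$ for $-1<z<1$. Here $a_0=\ln(1+x)$ and, for $k\ge1$,
$$0\le a_k=\frac{2(1-\cos k\phi)}k\le\frac{4kx}{1+x}\le4k\ln(1+x).$$

The point $z_b=(\sqrt b-1)/(\sqrt b+1)$ satisfies $\theta(z_b)=b$, $z_b\le e^{-2/\sqrt b}$, and $\theta(\sqrt{z_b})\le4b$. Therefore
$$\sum_{k>d}a_kz_b^k\le z_b^{d/2}\ln(1+4bx)\le4e^{-d/\sqrt b}\ln(1+bx).\tag{9}$$

Let $D=6d$, and let $z_0,\dots,z_D\in[-\frac12,\frac12]$ be the zeros of the Chebyshev polynomial $T_{D+1}(2z)$. Choose the unique weights with
$$\sum_iw_iz_i^k=z_b^k\,1_{k\le d},\qquad0\le k\le D.$$

To bound them, let $P$ have degree at most $D$ and satisfy $P(z_i)={\rm sign}(w_i)$. By discrete orthogonality, its coefficients in the basis $T_l(2z)$ have magnitude at most 2. On the circle $|z|=1/8$, one has $|T_l(2z)|\le1.3^l$. By Cauchy's estimate, the coefficient of $z^k$ in $P$ has magnitude at most $9\cdot8^k\cdot1.3^D$. Hence
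$$\sum_i|w_i|=\sum_iw_iP(z_i)\le11\cdot8^d\cdot1.3^{6d}.$$

Take $\theta_i=\theta(z_i)\in[1/9,9]$. The sum $\sum_iw_i\ln(1+\theta_ix)$ differs from $\sum_{k\le d}a_kz_b^k$ by at most
$$\sum_i|w_i|\sum_{k>D}4k\,2^{-k}\ln(1+x)\le44(6d+2)(0.61)^d\ln(1+x).$$
Together with (9), this proves the lemma when $d$ is a sufficiently large multiple of $\lceil\sqrt b\rceil$. ∎

### C. Proof of Proposition 1

*(a)* Choose $\tau$ with $\mathbb P\{W_{11}>\tau/2\}\le\zeta/2$, and let Willie raise an alarm when $\widehat A_{11}>\tau$. Given powers with $\sum_iq_i\ge P$,
$$\mathbb P\Big\{\sum_iq_i|g_{i,1}|^2\le2\tau\Big\}\le e\prod_i\Big(1+\frac{q_i}{2\tau}\Big)^{-1}\le\frac{2e\tau}P.$$
Take $P=4e\tau/\zeta$. Lemma 3 and covertness give the claim.

*(b)* Fix a small $\zeta_1$, to be chosen in terms of $t$ and $\zeta$. Willie may discard antennas, so take $N$ to be the least integer with $s^\delta\le c_1N_e$. As $s\to\infty$ with $c_1$ fixed, $N\to\infty$ and eventually $N\le s^\delta$. All $o(\cdot)$ terms below refer to this limit and are uniform in $q$.

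Define $s_0$ by $J_1(9s_0)^\delta=N/8$. Then
$$b:=s/s_0\le9(8J_1c_1)^{1/\delta}(1+\ln N)^2.$$
For small enough $c_1$, Lemma 5 supplies weights with $\sum_i|w_i|\le(eN)^{1/4}$ such that $f(x)=\sum_iw_i\ln(1+\theta_is_0x)$ satisfies
$$(1-\zeta_1)\ln(1+sx)\le f(x)\le(1+\zeta_1)\ln(1+sx).\tag{10}$$
Put $v=\sqrt{J_2s^\delta}$ and $T(A)=\sum_iw_i\widehat\Lambda_A(\theta_is_0)$. Willie raises an alarm if $\widehat A$ is not positive definite, or if
$$\widehat\Lambda_{\widehat A}(9s_0)>N/4\qquad\text{or}\qquad T(\widehat A)>\int f\,d\mu+\frac{tv}2.\tag{11}$$

By Lemma 3, replacing $\widehat A$ with $A$ changes both statistics by at most one, with probability tending to one as $n\to\infty$. Such a change does not affect the estimates below.

Condition on the combined sequence $x=(p,q)$. If $\Lambda_x(9s_0)>N/2$, Lemma 4 shows that the first condition in (11) holds with probability $1-o(1)$. Otherwise it gives
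$$\mathbb E\Big|T(A)-\sum_jf(p_j)-\sum_if(q_i)\Big|\le(eN)^{1/4}(4+\ln N)=o(v).$$
Under the null hypothesis, $\Lambda_p(9s_0)$ has mean $N/8$ and variance $O(N)$. The first condition in (11) then has probability $o(1)$.

Let $U=\sum_jf(p_j)-\int f\,d\mu$. By (1) and (10), its standard deviation lies in $[(1-\zeta_1)v,(1+\zeta_1)v]$, and $\int f^3d\mu=o(v^3)$. It is therefore asymptotically normal. Moreover, $U$ is independent of $q$, and $\sum_if(q_i)\ge(1-\zeta_1)\Lambda_q(s)\ge0$.

For small $\zeta_1$, large $s$, and then large $n$, the alarm probability is consequently

- at most $1-\Phi(t/2)+\zeta/2$ under the null hypothesis;
- at least $1-\Phi(t/2)-\zeta/2$ given any codeword;
- at least $\Phi(t/2)-\zeta/2$ given a codeword with $\Lambda_q(s)\ge tv$.

The total variation distance is thus at least $(2\Phi(t/2)-1)\,\mathbb P\{\Lambda_q(s)\ge tv\}-\zeta$, which proves the claim. ∎

### D. Proof of Lemma 6

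*(a)* Use the key to draw a codebook with independent $\mathcal{CN}(0,Q)$ symbols. Given $(H,\Sigma,Q)$, the Gaussian coding theorem makes the error probability vanish whenever $\mathcal I(Q)>R$. Dominated convergence gives the reliability requirement.

Willie's samples are conditionally independent Gaussian vectors, with covariance $W+\sigma_w^2I$ or $W+GQG^{\rm H}+\sigma_w^2I$. Data processing bounds his total variation distance by $\mathbb V(W,W(q))$ for every $n$.

*(b)* Condition on the key, $H$, and $\Sigma$, and whiten Bob's noise. A whitened received codeword has empirical covariance $B$ with $\ln\det(I+B)=\mathcal I(Q)$.

Fix $R'<R_1<R_2<R$. The set $\{B\succeq0:\ln\det(I+B)\le R'\}$ is compact. It is therefore covered by finitely many sets $\{B\prec B_i\}$ with $\ln\det(I+B_i)\le R_1$. This cover does not depend on $n$ or on the conditioning.

Let $\mathbb P_i=\mathcal{CN}(0,I+B_i)^{\otimes n}$. For a codeword with $B\prec B_i$, the log-likelihood ratio of its output law against $\mathbb P_i$ has variance $O(n)$ and mean
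$$n\big[\ln\det(I+B_i)+{\rm tr}\big((I+B_i)^{-1}(I+B)\big)-L\big]\le nR_1.$$
By Chebyshev's inequality, this codeword is decoded correctly with probability at most $O(1/n)+e^{nR_2}\mathbb P_i(\mathcal D)$, where $\mathcal D$ is its decoding region. The regions are disjoint, so averaging over messages gives
$$\mathbb P\{\text{correct decoding},\ \mathcal I(Q)\le R'\}=O(1/n)+O(e^{n(R_2-R)}).$$
This proves the claim. ∎

### E. Proof of Lemma 7

Two known facts are used. First, let $\vartheta(x)=\kappa x^\delta+\sigma_b^2x$. By [16, Theorem 1], if $h\sim\mathcal{CN}(0,I_L)$ is independent of $\Sigma$, then $\vartheta(h^{\rm H}\Sigma^{-1}h)$ is gamma with shape $L$. Since $\vartheta(x)/x^\delta$ is nondecreasing,
$$\min\{1,y/L\}^{1/\delta}\le\vartheta^{-1}(y)/\beta_L\le\max\{1,y/L\}^{1/\delta}.\tag{12}$$

Second, as $M+L\to\infty$, the singular values of $H$ lie within $o(\sqrt{M+L})$ of $[\,|\sqrt M-\sqrt L|,\sqrt M+\sqrt L\,]$ in probability. When $M/L$ has a positive finite limit, they fill this interval according to the Marchenko–Pastur law [19], [20].

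Let $\lambda_k$ be the $k$th largest eigenvalue of $HH^{\rm H}$, and put $\bar\lambda_k=\lambda_k/(\sqrt M+\sqrt L)^2$. Passing to subsequences shows that $\bar\lambda_1$ and $1/\bar\lambda_{\lceil m/2\rceil}$ are uniformly bounded in probability. It also shows that $\bar\lambda_k\to1$ in probability when $m\to\infty$ and $k=o(m)$.

*(a)* Put $\omega={\rm tr}(\Sigma^{-1})/L$ and $\Xi=\max\{1,\bar\lambda_1L\omega/\beta_L\}$. Since $L\omega=\mathbb E[h^{\rm H}\Sigma^{-1}h\mid\Sigma]$, Jensen's inequality and (12) show that $\mathbb E(L\omega/\beta_L-1)_+$ is bounded and tends to zero as $L\to\infty$. This gives the stated properties of $\Xi$.

Condition on $H$, $Q$, and the spectrum of $\Sigma$, and work in an eigenbasis of $B=\rho HQH^{\rm H}$. By unitary invariance, each principal $j\times j$ minor of $\Sigma^{-1}$ has expectation equal to the $j$th elementary symmetric mean of the eigenvalues of $\Sigma^{-1}$. Maclaurin's inequality bounds this by $\omega^j$. Expanding the determinant in principal minors gives, conditionally,
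$$\mathbb Ee^{\mathcal I(Q)}\le\det(I+\omega B)\le\prod_{i\le m}(1+\rho\omega\lambda_1q_i)\le e^{\Xi S(q)}.$$
Jensen's inequality also gives $\mathbb E\mathcal I(Q)\le\Xi S(q)$. Both tail bounds follow from Markov's inequality.

*(b)* In the left singular basis of $H$, stream $i$ appears only in coordinate $i$. For independent Gaussian inputs, the joint mutual information is at least the sum of the individual ones. For stream $i$, keep only the coordinates $\{i,k+1,\dots,L\}$. This gives
$$\mathcal I(Q)\ge\sum_{i\le k}\ln(1+\rho\lambda_kZ_iq_i),$$
where $Z_i$ is the first diagonal entry of the inverse of the corresponding submatrix of $\Sigma$.

That submatrix has the law of $\Sigma$ for $L'=L-k+1\ge L/2$ antennas. By unitary invariance and [16], $Z_i\Gamma'$ is distributed as $\vartheta^{-1}(\Gamma)$, where $\Gamma$ and $\Gamma'$ are gamma with shape $L'$ and $\Gamma'$ is independent of $Z_i$. Hence, for $a,a'>0$,
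$$\mathbb P\{LZ_i/\beta_L<a\}\le\mathbb P\{\Gamma'>a'L\}+\mathbb P\{\vartheta^{-1}(\Gamma)<aa'\beta_L\}.$$

Take $a'=a^{-1/2}$. By (12), the right side tends to zero uniformly as $a\downarrow0$. It also tends to zero for each fixed $a<1$ when $L\to\infty$ and $k=o(L)$. By concavity of the logarithm, $\xi_i=\min\{1,\bar\lambda_kLZ_i/\beta_L\}$ has all the required properties. ∎

## References

[1] B. A. Bash, D. Goeckel, and D. Towsley, "Limits of reliable communication with low probability of detection on AWGN channels," *IEEE J. Sel. Areas Commun.*, vol. 31, no. 9, 2013.

[2] T. V. Sobers, B. A. Bash, S. Guha, D. Towsley, and D. Goeckel, "Covert communication in the presence of an uninformed jammer," *IEEE Trans. Wireless Commun.*, vol. 16, no. 9, 2017.

[3] B. He, S. Yan, X. Zhou, and H. Jafarkhani, "Covert wireless communication with a Poisson field of interferers," *IEEE Trans. Wireless Commun.*, 2018, arXiv:1712.07062.

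[4] T.-X. Zheng, H.-M. Wang, D. W. K. Ng, and J. Yuan, "Multi-antenna covert communications in random wireless networks," *IEEE Trans. Wireless Commun.*, vol. 18, no. 3, 2019.

[5] A. Abdelaziz and C. E. Koksal, "Fundamental limits of covert communication over MIMO AWGN channel," arXiv:1705.02303.

[6] A. Bendary, A. Abdelaziz, and C. E. Koksal, "Achieving positive covert capacity over MIMO AWGN channels," arXiv:1910.13652.

[7] S.-Y. Wang and M. R. Bloch, "Covert MIMO communications under variational distance constraint," arXiv:2102.11336.

[8] C. Liu, J. Wang, Q. Zhang, J. Xu, and L. Zhou, "Second-order asymptotics for covert communication over quasi-static multiple-antenna fading channels," arXiv:2603.29645.

[9] K. Shahzad, X. Zhou, and S. Yan, "Covert wireless communication in presence of a multi-antenna adversary and delay constraints," arXiv:1910.07246.

[10] J. Lee and H. Yeom, "Multi-user covert communication in spatially heterogeneous wireless networks," arXiv:2603.25549.

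[11] R. Soltani, D. Goeckel, D. Towsley, and A. Houmansadr, "Covert communications on Poisson packet channels," arXiv:1610.00381.

[12] M. Tahmasbi and M. R. Bloch, "First- and second-order asymptotics in covert communication," *IEEE Trans. Inf. Theory*, vol. 65, no. 4, 2019.

[13] Y. Wu and P. Yang, "Chebyshev polynomials, moment matching, and optimal estimation of the unseen," *Ann. Statist.*, vol. 47, no. 2, 2019.

[14] W. Kong and G. Valiant, "Spectrum estimation from samples," *Ann. Statist.*, vol. 45, no. 5, 2017.

[15] A. Perry, A. S. Wein, A. S. Bandeira, and A. Moitra, "Optimality and sub-optimality of PCA I: Spiked random matrix models," *Ann. Statist.*, vol. 46, no. 5, 2018.

[16] O. Ben Sik Ali, C. Cardinal, and F. Gagnon, "Performance of optimum combining in a Poisson field of interferers and Rayleigh fading channels," *IEEE Trans. Wireless Commun.*, 2010, arXiv:1001.1482.

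[17] G. Last and M. Penrose, *Lectures on the Poisson Process*. Cambridge University Press, 2017.

[18] G. Szegő, *Orthogonal Polynomials*, 4th ed. American Mathematical Society, 1975.

[19] Z. Bai and J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed. Springer, 2010.

[20] K. R. Davidson and S. J. Szarek, "Local operator theory, random matrices and Banach spaces," in *Handbook of the Geometry of Banach Spaces*, vol. 1. Elsevier, 2001.
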